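\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cC}{\mathcal C}
\newcommand{\hh}{\hat h}

\begin{document}

\title{Preperiodic extraction of the periodic orbits of the quadratic map\\
works at exactly two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $a=2$, a linear recurrence generates polynomials whose roots are
preperiodic for the map $x\mapsto a-x^2$. Gallas found, for periods up to ten,
that these roots land on every periodic orbit. We determine all parameters for
which such an extraction is possible. A linearly recurrent sequence of
polynomials, of any order, whose roots reach all periodic orbits exists if and
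only if $a=0$ or $a=2$. For every other complex $a$, and more generally for
every rational map of degree at least two not conjugate to a power or
Chebyshev map, the whole sequence has only finitely many preperiodic roots.
Moreover, the number of preperiodic roots of one member is bounded
independently of its index and of the coefficients of the initial polynomials.
No dominant root or nondegeneracy is assumed. For algebraic data, the results
extend to points of small canonical height.

\medskip
\noindent{\it Keywords:} Arithmetic dynamics; Preperiodic points; Quadratic
map; Linear recurrences; Heights.
\end{abstract}

\section{Introduction}

In Ref.~\cite{gallas}, Gallas proposed a way to obtain exact orbital equations
for the quadratic map
\begin{equation}
 x_{t+1}=f(x_t)=a-x_t^2 \label{qm}
\end{equation}
in its partition generating limit $a=2$. Instead of factoring the huge
iterates of $f$, one starts trajectories at the roots of polynomials
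$Q_\ell(x)$ supplied by a linear recurrence. These roots are preperiodic, so
each trajectory ends on a cycle. From computations with 400 polynomials, which
cover the periods up to ten, he concluded that all cycles are produced in this
way. He left open the dynamics at other values of $a$, pointing to integer and
rational values as the first to study.

Our purpose is to find the exact range of this method, allowing any complex
parameter and any linear recurrence. By a {\sl recurrent family} we mean a
sequence $P_0,P_1,\ldots\in\C[x]$ with
\begin{equation}
 P_\ell(x)=c_1(x)P_{\ell-1}(x)+\dots+c_r(x)P_{\ell-r}(x),\qquad \ell\ge r,
 \label{rec}
\end{equation}
for fixed $c_1,\dots,c_r\in\C[x]$. Its {\sl initial polynomials} are
$P_0,\dots,P_{r-1}$, and its {\sl roots} are the roots of its nonzero members.
The family {\sl reaches} a periodic orbit if the trajectory of one of its
roots lands on that orbit.

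\begin{theorem}\label{t1}
For $a\in\C$, the following are equivalent:
\begin{enumerate}
\item[a)] some recurrent family reaches every periodic orbit of
Eq.~(\ref{qm});
\item[b)] some recurrent family reaches infinitely many of them;
\item[c)] $a=0$ or $a=2$.
\end{enumerate}
Moreover, suppose that $a=2$ and that a family with algebraic coefficients
reaches infinitely many orbits. Then two characteristic roots of its
recurrence have a quotient $u$ such that $u^i\rho^{i'}$ is constant for some
nonzero integers $i,i'$, where $\rho=(x+\sqrt{x^2-4})/2$.
\end{theorem}

The characteristic roots of Gallas's recurrence are $\rho^{\pm1}$, so the last
assertion says that every successful algebraic recurrence at $a=2$ is related
to his. The implication c)$\Rightarrow$a) is a classical cyclotomic
computation. The new content is the converse, which holds in a stronger form
for all rational maps. Call a map of degree $d\ge2$ {\sl exceptional} if it is
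conjugate to $x^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev
polynomial recalled in Section~\ref{gen}.

\begin{theorem}\label{t2}
Let $f\in\C(x)$ be a nonexceptional rational map of degree $d\ge2$. Fix the
recurrence (\ref{rec}) and an integer $\delta\ge1$.
\begin{enumerate}
\item[i)] There is a constant $M$ such that, for all complex initial
polynomials of degree at most $\delta$ and all $\ell$, the polynomial $P_\ell$
is zero or has at most $M$ distinct preperiodic roots.
\item[ii)] Every family satisfying (\ref{rec}) has altogether only finitely
many preperiodic roots.
\item[iii)] Suppose that $f$ and the $c_i$ have algebraic coefficients. Then
there is $\eta>0$ such that i) holds for the algebraic roots of canonical
height $\hh_f\le\eta$. All the families whose initial polynomials have degree
at most $\delta$ and are defined over some number field of degree at most
$\delta$ have, taken together, only finitely many such roots.
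\end{enumerate}
\end{theorem}

\section{Motivation to look beyond the partition generating limit}

At first sight the extraction seems to carry over to other parameters. Take
$a=3$ and
\[
 P_\ell=xP_{\ell-1}-2P_{\ell-2},\qquad P_0=1,\quad P_1=x,
\]
so that $P_2=x^2-2$, $P_3=x(x^2-4)$ and $P_4=x^4-6x^2+4$. Every nonzero root
of these three polynomials lands on the period-two orbit $\{2,-1\}$:
\[
 \pm\sqrt2\mapsto1\mapsto2,\qquad \pm2\mapsto-1,\qquad
 \pm\sqrt{3+\epsilon\sqrt5}\mapsto-\epsilon\sqrt5\mapsto-2\mapsto-1
 \quad(\epsilon=\pm1).
\]
The roots of this family are totally real algebraic integers, as are the
preperiodic points of $3-x^2$. They are dense in $[-2\sqrt2,2\sqrt2]$, an
interval which contains the Julia set. Thus neither integrality nor the
location of the roots, described in general by Beraha, Kahane and Weiss
\cite{bkw}, prevents the pattern from continuing. Theorem~\ref{t2} shows that
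it stops.

The closest earlier result is the theorem of Amoroso, Masser and Zannier
\cite{amz}, which extends work of Beukers \cite{beukers}. It bounds from {\sl
above} the height of the zeros of power sums on a curve. Preperiodic points
already have bounded height, so our problem calls for a bound from {\sl
below}. Ostafe and Shparlinski \cite{os} used dominant roots to study power
sums of rational functions specialized at roots of unity, which are
preperiodic for $a=0$. Bilu and Luca \cite{bl} bounded the orders of the roots
of unity at which a sum of two such terms can vanish. For one fixed sum of two
terms, the finiteness problem can be treated by equidistribution, as in the
dynamical Bogomolov theorem for curves \cite{gny}, because the quotient of the
characteristic roots has small height at the zeros. This reduction is not
available for three or more terms. Finally, the zero bounds in the recent work
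on the Skolem problem \cite{baccetti} depend on a bound for the degree of the
number field, whereas preperiodic points have unbounded degree.

From Refs.~\cite{beukers,amz} we take the idea of studying a power sum through
an auxiliary identity and its Wronskians. We construct the identity
differently, by interpolation at the zeros themselves, in a basis made of
powers of a high iterate of $f$. (Bases built from iterates were used for
another purpose in Ref.~\cite{br}.) This gives an identity of very small
height. The coefficients of the power sum cancel from the interpolation
equations, which is the source of the uniformity in Theorem~\ref{t2}.

\section{Generation of the $Q_\ell(x)$ and of general recurrent families}
\label{gen}

The family of Ref.~\cite{gallas} is $T_\ell=xT_{\ell-1}-T_{\ell-2}$, with
$T_0=2$ and $T_1=x$. It satisfies
\[
 T_\ell(\rho+\rho^{-1})=\rho^\ell+\rho^{-\ell}.
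\]
Hence the roots of $T_\ell$ are the numbers $\zeta+\zeta^{-1}$ with
$\zeta^{2\ell}=-1$. This condition means that $\zeta$ has order $4\ell'$, with
$\ell/\ell'$ an odd integer. The factor $Q_\ell$ which first appears at index
$\ell$ therefore has the roots
\begin{equation}
 -(\zeta+\zeta^{-1}),\qquad \zeta\ \hbox{of order exactly }4\ell. \label{Q}
\end{equation}
The sign is harmless, since $-\zeta$ has the same order as $\zeta$.

A general family has a similar closed form. The nonzero roots $\alpha$ of
$Y^r-c_1Y^{r-1}-\dots-c_r$, called {\sl characteristic roots}, are rational
functions on a smooth irreducible projective curve $\cC$ covering the
$x$-line. For $\ell\ge r$, a solution of Eq.~(\ref{rec}) is a sum of terms
$\ell^iA\alpha^\ell$, where $0\le i<r$ and the functions $A$ on $\cC$ do not
depend on $\ell$. The solutions with initial polynomials of degree at most
$\delta$ form a vector space of dimension $r(\delta+1)$. Applying the closed
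form to a basis, we obtain one list of nonzero functions $A_s,\alpha_s$ such
that every member with $\ell\ge r$ of every such solution is a {\sl power sum}
\begin{equation}
 P=\sum_{s=1}^n b_sA_s\alpha_s^\ell \label{ps}
\end{equation}
with constant $b_s$. The $\alpha_s$ may be repeated, and the factors $\ell^i$
are absorbed in the $b_s$. If the $c_i$ have algebraic coefficients, we take
$\cC$, the $A_s$ and the $\alpha_s$ to be defined over $\Qb$. Algebraic
initial polynomials then give algebraic $b_s$.

\section{The extraction of periodic orbits}

We first treat the two parameters at which extraction succeeds. We then show
that a power sum with many preperiodic zeros forces the map to be exceptional.

\subsection{Preperiodic generation of all periods for $a=2$ and $a=0$}
\label{two}

The following description rests on the well-known parametrization of the
preperiodic points of Chebyshev maps by roots of unity; see Ref.~\cite{it}.
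Here $\varphi$ is Euler's function.

\begin{proposition}\label{cheb}
Let $a=2$ and $\ell=2^e\ell_0$ with $\ell_0$ odd. Let $k$ be the least
positive integer with $2^k\equiv\pm1\pmod{\ell_0}$. Every root of $Q_\ell$
lands on an orbit of exact period $k$ after exactly $e+2$ steps. For
$\ell_0=1$ this orbit is the fixed point $-2$. For $\ell_0>1$ the roots reach
$\varphi(\ell_0)/(2k)$ orbits, whose points are precisely the conjugates of
$-2\cos(2\pi/\ell_0)$. Every periodic orbit occurs for exactly one odd
$\ell_0$.
\end{proposition}

\begin{proof}
The map sends $-(\zeta+\zeta^{-1})$ to $-(\zeta^2+\zeta^{-2})$. The point is
thus fixed by $f^k$ if and only if $\zeta^{2^k}=\zeta^{\pm1}$, and it is
periodic if and only if $\zeta$ has finite odd order. Starting from
Eq.~(\ref{Q}), the order first becomes odd after $e+2$ squarings, and all
roots of unity of order $\ell_0$ are then obtained. For $\ell_0>1$ they give
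$\varphi(\ell_0)/2$ distinct points, which form one Galois orbit.
\end{proof}

This accounts, at all periods, for the nested sequences $Q_{2^e\ell_0}$ and
the integer cluster equations observed in Ref.~\cite{gallas}. It also corrects
the entry $\ell=437=19\cdot23$ of Table~1 there. The orders of $2$ modulo $19$
and $23$ are $18$ and $11$, so the transient has length $2$ and the period is
$198$.

For $a=0$, the periodic points are $0$ and certain roots of unity. All of them
are roots of $P_\ell=x^{\ell+1}-x$, which satisfies
$P_\ell=(x+1)P_{\ell-1}-xP_{\ell-2}$.

\subsection{Preperiodic zeros of power sums}\label{core}

In this subsection and the next, $f$ is a rational map of degree $d\ge2$, and
$f$, $\cC$ and all functions are defined over $\Qb\subset\C$. Points of $\cC$
are algebraic unless stated otherwise.

We write $h$ for the absolute logarithmic Weil height of a number or of a
projective point \cite{bg}. The absolute values $|\cdot|_v$ of a number field
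$K$ extend the usual ones of $\Q$ and carry the weights
$d_v=[K_v:\Q_v]/[K:\Q]$. The canonical height \cite{cs} satisfies
\begin{equation}
 \hh_f\circ f=d\,\hh_f,\qquad |\hh_f-h|\le C_f, \label{can}
\end{equation}
and it vanishes exactly at the preperiodic points. For $\xi\in\cC$ put
$\hh(\xi)=\hh_f(x(\xi))$, and let $\Pi$ be the infinite set of points with
$\hh(\xi)=0$. Any fixed function on $\cC$ has values of bounded height on a
set where $h(x(\xi))$ is bounded.

Call a nonconstant function $u$ on $\cC$ {\sl resonant} if, for every
$\varepsilon>0$, there is $c\in\Qb^*$ such that
\begin{equation}
 h(c\,u(\xi))\le\varepsilon\qquad
 \hbox{for all but finitely many }\xi\in\Pi. \label{res}
\end{equation}
For example, $\rho$ is resonant for $2-x^2$.

\begin{proposition}\label{main}
Fix nonzero functions $A_s,\alpha_s$, $1\le s\le n$, such that no quotient
$\alpha_s/\alpha_{s'}$ is resonant. There are $M$ and $\eta>0$ such that, for
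all $\ell\ge0$ and all $b_1,\dots,b_n\in\Qb$, the power sum (\ref{ps}) either
vanishes identically or has at most $M$ distinct zeros with
$\hh(\xi)\le\eta$.
\end{proposition}

The proof uses two tools. The first is the absolute Siegel lemma derived from
Zhang's theorem on successive minima \cite{zhang}; see Lemme~4.7 of
Ref.~\cite{dp}. In terms of Euclidean heights $h_2$, it states that a subspace
$W\subset\Qb^U$ of dimension $w\ge1$ contains, for every $\varepsilon>0$, a
nonzero vector of height at most $h_2(W)/w+\frac12\log w+\varepsilon$. The
Euclidean height of a solution space is at most the sum of those of its
equations. Consequently, a homogeneous system of $R<U$ equations in $U\ge2$
unknowns, each equation of height at most $H$, has a nonzero algebraic
solution $\mathbf p$ of projective height
\begin{equation}
 h(\mathbf p)\le\frac{U}{U-R}\,(H+\log U). \label{siegel}
\end{equation}

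The second tool is a form of Eisenstein's theorem which is uniform in the
center of expansion.

\begin{lemma}\label{eis}
Let $\psi$ be a nonzero function on $\cC$ and let $B>0$. There are a finite
set $\Sigma\subset\cC$ and a constant $C$ with the following property. If
$\xi\notin\Sigma$ and $h(x(\xi))\le B$, then $\tau=x-x(\xi)$ is a local
parameter at $\xi$, and
\[
 \frac{\psi}{\psi(\xi)}=1+\sum_{\nu\ge1}a_\nu\tau^\nu,\qquad
 |a_\nu|_v\le R_v^\nu,
\]
with numbers $R_v\ge1$ satisfying $\sum_vd_v\log R_v\le C$. Here $v$ runs over
the places of any number field over which the data and $\xi$ are defined.
\end{lemma}

\begin{proof}
Let $F(x,\psi)=0$ be the irreducible equation of $\psi$, and let $F_2$ be the
derivative of $F$ in its second variable. Exclude the poles and ramification
points of $x$, and the zeros and poles of $\psi$ and of $F_2(x,\psi)$. Put
$\psi=\psi(\xi)(1+w)$. Expanding $F$ and dividing by the coefficient of $w$
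gives
\[
 w=\sum_{2i+i'\ge2}\gamma_{ii'}(\xi)\,\tau^iw^{i'},
\]
where the $\gamma_{ii'}$ are finitely many fixed functions on $\cC$.

By induction, $a_\nu$ is a polynomial in the $\gamma_{ii'}(\xi)$ with
nonnegative integer coefficients and degree at most $2\nu-1$. Indeed, the term
$(i,i')$ contributes degree at most $1+2(\nu-i)-i'$. The sum of the
coefficients of this polynomial is the value of $a_\nu$ when all the
$\gamma_{ii'}$ are replaced by $1$. It is at most $C_0^\nu$ for some $C_0\ge1$,
by the analytic implicit function theorem. We may therefore take
$R_v=\max(1,\max|\gamma_{ii'}(\xi)|_v)^2$, multiplied by $C_0$ when $v$ is
archimedean. The bound on $\sum d_v\log R_v$ follows because the
$\gamma_{ii'}(\xi)$ have bounded height.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
We use induction on $n$. If all the quotients $\alpha_s/\alpha_1$ are
constant, then $P=\alpha_1^\ell\sum b'_sA_s$, and the number of distinct zeros
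is bounded. This covers $n=1$. We may thus assume that
$u=\alpha_1/\alpha_2$ is nonconstant and that the assertion holds for every
proper subset of the terms. Suppose that it fails for the full set. We shall
show that $u$ is resonant.

\medskip
\noindent{\it Step 1: choice of parameters.}
Let $m$ be the degree of $x$ on $\cC$, and let $\omega_1,\dots,\omega_m$ be a
basis of $\Qb(\cC)$ over $\Qb(x)$. Let $E$ be an effective divisor which
bounds the poles of each $A_s$, each $\alpha_s$ and each basis element. Fix
$t\ge1$ and put
\[
 g=f^t(x),\qquad q=d^t.
\]
Let $\Sigma$ be the union of the sets given by Lemma~\ref{eis}, with
$B=C_f+1$, for the functions $x$, $g$, $\omega_1,\dots,\omega_m$, $A_s$ and
$\alpha_s$.

Since the assertion fails, for every integer $D\ge1$ there is a nonzero sum
\[
 P=z_1+\dots+z_n,\qquad z_s=b_sA_s\alpha_s^\ell,
\]
which vanishes on a set $G$ of exactly $D$ points, all outside $\Sigma$ and
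all with $\hh\le1/D$. For large $D$ the $z_s$ are linearly independent over
$\Qb$, because otherwise $P$ could be written with fewer terms, against the
induction hypothesis. Put $L=(\ell+2)\deg E$. Counting the poles of $P$ gives
$D\le L$, so $\ell\to\infty$ as $D\to\infty$. Below, $o(\ell)$ refers to this
limit with $t$ fixed, and $C$ denotes constants {\sl independent of both $t$
and $D$}.

Set
\[
 I=\Big\lceil\frac{4nL}{mq}\Big\rceil,\qquad N=mqI,\qquad
 j=\Big\lceil\frac{N+2L}{D}\Big\rceil.
\]
For large $D$ we have
\begin{equation}
 4nL\le N\le(4n+1)L,\qquad N+2L\le jD\le N+3L,\qquad n\le j=o(\ell).
 \label{par}
\end{equation}
Let $V$ be the $\Qb$-span of the functions
\begin{equation}
 \theta=\omega\,x^ig^{i'},\qquad \omega\in\{\omega_1,\dots,\omega_m\},\quad
 0\le i<q,\quad 0\le i'<I. \label{basis}
\end{equation}
They are linearly independent, since $1,x,\dots,x^{q-1}$ is a basis of
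$\Qb(x)$ over $\Qb(g)$. Hence $\dim V=N$. The poles of all the $x^ig^{i'}$ are
bounded by one divisor of degree $m(q-1)+mq(I-1)<N$. It follows that
\begin{equation}
 \begin{minipage}{0.8\textwidth}
 a nonzero element of $V$, or a nonzero sum $\sum p_sz_s$ with $p_s\in V$, has
 at most $N+L$ zeros, counted with multiplicity.
 \end{minipage}\label{zeros}
\end{equation}

\medskip
\noindent{\it Step 2: heights of Taylor coefficients.}
Let $\xi\notin\Sigma$ be any point with $\hh(\xi)\le1/q$. Let $\Lambda(\xi)$
be the list consisting of $1$ and of the coefficients of
$\tau^0,\dots,\tau^{j-1}$ in all the series $\theta z_s/z_s(\xi)$. Notice that
$b_s$ cancels from these series. We claim that, uniformly in $\xi$,
\begin{equation}
 h(\Lambda(\xi))\le C\ell/q+o(\ell). \label{small}
\end{equation}

By Eq.~(\ref{can}), both $h(x(\xi))$ and $h(g(\xi))$ are at most $C_f+1$. The
list consisting of $1$ and all the $\theta(\xi)$ therefore has height at most
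$C(q+I)\le C\ell/q+o(\ell)$.

Next, $\theta z_s/(\theta(\xi)z_s(\xi))$ is a product of at most
$T=\ell+q+I$ series of the kind in Lemma~\ref{eis}. Take for $R_v$ the maximum
over the finitely many functions involved. The first $j$ coefficients of the
product have absolute value at most $R_v^j$ at a finite place. At an
archimedean place, comparison with $(1-R_v\tau)^{-T}$ gives the bound
$\binom{T+j}{j}R_v^j$. Their total contribution to the height is at most
\[
 j\sum_vd_v\log R_v+\log\binom{T+j}{j}.
\]
This is $o(\ell)$, because $t$ is fixed, $T=O(\ell)$ and $j=o(\ell)$. The
claim follows.

\medskip
\noindent{\it Step 3: an identity of small height.}
We seek $p_1,\dots,p_n\in V$, not all zero, such that at every $\xi\in G$
\begin{equation}
 \frac{p_1z_1}{z_1(\xi)}\equiv\frac{p_2z_2}{z_2(\xi)}\equiv\dots\equiv
 \frac{p_nz_n}{z_n(\xi)}\pmod{\tau^j}. \label{interp}
\end{equation}
The unknowns are the $U=nN$ coordinates of the $p_s$ in the basis
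(\ref{basis}). By Eq.~(\ref{par}), the number of equations is
\[
 R=(n-1)jD\le(n-1)(N+3L)\le(n-\tfrac14)N,
\]
so $U/(U-R)\le4n$. The nonzero coefficients of each equation belong, up to
sign, to one list $\Lambda(\xi)$. For $D\ge q$, Eqs.~(\ref{siegel}) and
(\ref{small}) give a nonzero solution whose coordinate vector satisfies
\begin{equation}
 h(\mathbf p)\le C\ell/q+o(\ell). \label{hp}
\end{equation}

Choose $s_0$ with $p_{s_0}\ne0$. For any constants $\lambda_s$,
Eq.~(\ref{interp}) yields, at each $\xi\in G$,
\begin{equation}
 \sum_s\lambda_sp_sz_s\equiv\Big(\sum_s\lambda_sz_s(\xi)\Big)
 \frac{p_{s_0}z_{s_0}}{z_{s_0}(\xi)}\pmod{\tau^j}. \label{key}
\end{equation}
Take all $\lambda_s=1$. The right side vanishes because $P(\xi)=0$. Thus
$\sum p_sz_s$ has at least $jD>N+L$ zeros, and (\ref{zeros}) gives the
identity
\begin{equation}
 p_1z_1+\dots+p_nz_n=0. \label{id}
\end{equation}

Any $n-1$ of the functions $p_sz_s$ are linearly independent over $\Qb$. To
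see this, let $G'\subset G$ consist of the points where $p_{s_0}$ has order
less than $j$. By (\ref{zeros}) and (\ref{par}),
\[
 |G'|\ge D-\frac{N+L}{j}\ge\frac Lj\ge\frac{D}{4n+4}.
\]
Suppose that $\sum\lambda_sp_sz_s=0$ is a nontrivial relation with some
$\lambda_s=0$. By Eq.~(\ref{key}), the function $\sum\lambda_sz_s$ vanishes on
$G'$. It is a nonzero power sum with fewer than $n$ terms. For large $D$ this
contradicts the induction hypothesis.

\medskip
\noindent{\it Step 4: evaluation at preperiodic points.}
Consider the $(n-1)\times n$ matrix of functions
\[
 \mathbf M=\Big(\frac1{\nu!\,z_s}\frac{d^\nu}{dx^\nu}(p_sz_s)\Big)_{
 0\le\nu\le n-2,\ 1\le s\le n},
\]
and let $\Delta_s$ be the minor which omits column $s$. Up to a nonzero
factor, $\Delta_s$ is the Wronskian of $n-1$ linearly independent functions,
so $\Delta_s\ne0$. Differentiating Eq.~(\ref{id}) shows that $\mathbf M$
annihilates the column $(z_1,\dots,z_n)$. By Cramer's rule,
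\begin{equation}
 \frac{b_1A_1}{b_2A_2}\,u^\ell=\frac{z_1}{z_2}=-\frac{\Delta_1}{\Delta_2}.
 \label{cramer}
\end{equation}

Now let $\xi$ be {\sl any} point of $\Pi\setminus\Sigma$ at which
$\Delta_1\Delta_2$ does not vanish. This omits only finitely many points of
$\Pi$. The entries of $\mathbf M(\xi)$ are linear forms in $\mathbf p$ with at
most $N$ terms, whose coefficients belong to $\Lambda(\xi)$. Both minors are
homogeneous of degree $n-1$ in these entries. Hence, by Eqs.~(\ref{small}) and
(\ref{hp}),
\[
 h\Big(\frac{\Delta_1(\xi)}{\Delta_2(\xi)}\Big)
 \le(n-1)\big(h(\mathbf p)+h(\Lambda(\xi))+\log N\big)+\log n!
 \le C\ell/q+o(\ell),
\]
uniformly in $\xi$. Choose $c$ with $c^\ell=b_1/b_2$. Since $A_1/A_2$ has
bounded height on $\Pi$, Eq.~(\ref{cramer}) gives
\[
 h(c\,u(\xi))\le C/q+o(1).
\]
Given $\varepsilon>0$, choose first $t$ so that $C/q<\varepsilon/2$, and then
$D$ sufficiently large. We obtain Eq.~(\ref{res}). Thus $u$ is resonant,
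contrary to the hypothesis.
\end{proof}

\subsection{Resonance occurs only for exceptional maps}

Let $J$ be the Julia set of $f$ and $\mu$ its measure of maximal entropy. This
measure has no atoms and its support is $J$. We need two known results.

The first is equidistribution \cite{br,frl}. If $f$ is defined over a number
field $K\subset\C$, the uniform measures on the $K$-conjugates of a sequence
of distinct preperiodic points converge weakly to $\mu$.

The second is Zdunik's theorem \cite{zdunik}. Let $\dim\mu$ be the infimum of
the Hausdorff dimensions of Borel sets of full measure. If $\dim\mu=\dim J$,
then $f$ is critically finite with parabolic orbifold. Such a map is either
exceptional or a Latt\`es map, and in the latter case $J$ is the whole sphere
\cite{dh}.

\begin{proposition}\label{rigid}
If a resonant function exists, then $f$ is exceptional.
\end{proposition}

\begin{proof}
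Let $u$ be resonant, and let $K\subset\C$ be a number field of definition of
$f,\cC,x,u$. We first arrange that a power of the constant $c$ in
Eq.~(\ref{res}) lies in $K$. Enlarge the finite exceptional set so that it is
stable under Galois conjugation over $K$. Outside this set, Eq.~(\ref{res})
holds for every $K$-conjugate of $c$. By subadditivity of the height, it also
holds for any $[K(c):K]$-th root of their product. Replace $c$ by such a root.

We can now choose a sequence of distinct points $\xi\in\Pi$, and of such
constants $c$, with $w=u(\xi)\ne0,\infty$ and $h(cw)\to0$. The numbers $w$
have bounded height, so their degrees $D$ over $K$ tend to infinity by
Northcott's theorem. Pass to a subsequence along which the uniform measures on
the $K$-conjugates of $\xi$ converge to a measure $\nu$ on $\cC(\C)$.
Equidistribution gives $x_*\nu=\mu$.

To find $u_*\nu$ we use the discriminant argument behind Bilu's theorem
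\cite{bilu}. Let $w_1,\dots,w_D$ be the conjugates of $w$ over $K$. Extend
each place $v$ of $K$ to $\Qb$ and put
\[
 \kappa_v(y,y')=\log\frac{\max(1,|y|_v)\max(1,|y'|_v)}{|y-y'|_v},\qquad
 \mathcal E_v=\frac1{D(D-1)}\sum_{i\ne i'}\kappa_v(cw_i,cw_{i'}).
\]
A power of $c$ and the discriminant of $w$ lie in $K^*$, so the product
formula gives
\[
 \sum_vd_v\mathcal E_v=2h(cw)\longrightarrow0.
\]
At finite places $\mathcal E_v\ge0$. At archimedean places, Hadamard's
inequality for the Vandermonde determinant gives
$\mathcal E_v\ge-(\log D)/(D-1)$. Hence $\mathcal E_v\to0$ at the place given
by $K\subset\C$.

At this place, $\min(\kappa_v,B)$ is continuous on the square of the Riemann
sphere for every $B>0$, and the missing diagonal terms contribute only $B/D$.
Letting $D$ and then $B$ tend to infinity, we find that every weak limit
$\lambda$ of the uniform measures on $\{cw_1,\dots,cw_D\}$ satisfies
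$\iint\kappa_v\,d\lambda\,d\lambda\le0$. This energy is nonnegative for all
probability measures, and it vanishes only for normalized arc length on the
unit circle. (This is the energy principle of Ref.~\cite{br} for the map
$x^2$.) Thus the points $cw_i$ equidistribute on the unit circle.

Pass to a subsequence on which $|c|$ converges in $[0,\infty]$. If the limit
were $0$ or $\infty$, then $u_*\nu$ would be a point mass. Then $\nu$, and
hence $\mu$, would have an atom. Therefore $u_*\nu$ is normalized arc length
on a circle $S$ of positive finite radius.

Images and preimages under the nonconstant holomorphic maps $x$ and $u$
preserve Hausdorff dimension. Since $J\subset x(u^{-1}(S))$, we have
$\dim J\le1$. If a Borel set $X$ has $\mu(X)=1$, then $u(x^{-1}(X))$ has full
length in $S$, so $\dim X\ge1$. Hence $\dim\mu=\dim J=1$, and Zdunik's theorem
shows that $f$ is exceptional.
\end{proof}

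\subsection{Preperiodic generation at all other parameters}

\begin{proof}[Proof of Theorem~\ref{t2}]
Suppose first that $f$ and the $c_i$ are defined over a number field $K$. By
Proposition~\ref{rigid} there is no resonant function, so
Proposition~\ref{main} applies to the sums (\ref{ps}). It provides $M$ and
$\eta$ for all algebraic initial polynomials of degree at most $\delta$.
Taking $M\ge\delta$ covers the indices $\ell<r$.

For complex initial polynomials, expand their coefficients in a basis of $\C$
over $\Qb$. This writes the family as a combination of algebraic families. An
algebraic root of $P_\ell$ is a root of every component, and some component is
nonzero if $P_\ell\ne0$. The same $M$ and $\eta$ therefore work.

If the initial polynomials are defined over a number field $K'$ of degree at
most $\delta$, let $x_0$ be a root of $P_\ell\ne0$ with $\hh_f(x_0)\le\eta$.
Its conjugates over $KK'$ are roots with the same canonical height. Hence
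$[\Q(x_0):\Q]\le M\delta[K:\Q]$, while $h(x_0)\le\eta+C_f$. By Northcott's
theorem, $x_0$ belongs to a finite set independent of $\ell$ and of the
family. This proves iii), and also i) and ii) for algebraic data. The Appendix
deduces i) and ii) in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Section~\ref{two} proves c)$\Rightarrow$a), and a)$\Rightarrow$b) holds
because there are infinitely many periodic orbits. If b) holds,
Theorem~\ref{t2} shows that $a-x^2$ is exceptional. It is not conjugate to
$x^{-2}$, which has no superattracting fixed point. The second elementary
symmetric function of the three fixed-point multipliers is a conjugacy
invariant. It equals $-4a$ for $a-x^2$, $0$ for $x^2$, and $-8$ for $\pm T_2$.
This proves c).

For the last assertion, choose $\cC$ so that $\rho$ is a function on it. In
the proof of Theorem~\ref{t2}\,iii), the hypothesis on $f$ served only to
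exclude resonant quotients. Hence some quotient $u$ of characteristic roots is
resonant. Let $X$ be the curve in the torus $\mathbb G_m^2$ parametrized by
$(\rho,u)$. The finite nonzero values of $\rho$ on $\Pi$ are roots of unity.
Thus, for each $\varepsilon>0$, some translate $(1,c)X$ contains infinitely
many points of height at most $\varepsilon$.

By Bombieri and Zannier \cite{bz}, an irreducible curve in $\mathbb G_m^2$
which is not a translate of a subtorus has only finitely many points of height
below a positive constant depending only on its degree. All the curves
$(1,c)X$ have the same degree, so $X$ is a translate of a subtorus. Hence
$u^i\rho^{i'}$ is constant for some $(i,i')\ne(0,0)$. Neither exponent is
zero, since $u$ and $\rho$ are nonconstant.
\end{proof}

\section{Conclusions and outlook}

The extraction found in Ref.~\cite{gallas} is complete at every period, and
the existence of such an extraction characterizes the parameters $a=0$ and
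$a=2$. At $a=2$, the single polynomial $Q_\ell$ reaches
$\varphi(\ell_0)/(2k)$ orbits when $\ell_0>1$. At any parameter other than $0$
and $2$, including the value $a=1$ suggested there, a member of a recurrent
family reaches a bounded number of orbits, and the entire family reaches
finitely many. Raising the order of the recurrence or changing the initial
polynomials does not remove this obstruction.

Our proof does not give numerical values for $M$ and $\eta$, since
Proposition~\ref{rigid} uses a limiting argument. Explicit values would make
it possible to list all the preperiodic roots of a given algebraic family. It
would also be interesting to know whether $M$ can be bounded in terms of $d$,
$r$, $\delta$ and the degrees of the $c_i$ alone.

\appendix
\section{Maps and families with transcendental coefficients}

A place $\pi:\C\to\Qb\cup\{\infty\}$ can be applied to the coefficients of a
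polynomial or map whenever it is finite on them. We denote the result by a
superscript $\pi$.

\begin{lemma}\label{spec}
Let $f\in\C(x)$ be nonexceptional of degree $d\ge2$, and let finitely many
recurrent families be given. There is a place $\pi$, finite on the
coefficients of $f$, of the recurrences and of the initial polynomials, such
that:
\begin{enumerate}
\item[a)] $f^\pi$ has degree $d$ and is nonexceptional;
\item[b)] $\pi$ maps the preperiodic points of $f$ injectively to those of
$f^\pi$;
\item[c)] for each given family $W$ and all large $\ell$, $W_\ell\ne0$ implies
$W_\ell^\pi\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal R\subset\C$ be the $\Qb$-algebra generated by all these
coefficients and by the inverse of the resultant of $f$. Split the indices
into arithmetic progressions $\ell=e\ell'+e_0$ such that, on each of them and
for large $\ell$, each family is either zero or of the form
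\[
 W_\ell=\sum_\beta F_\beta(\ell')\beta^{\ell'}.
\]
Here the $\beta$ are nonzero elements of $\overline{\C(x)}$, the $F_\beta$ are
nonzero polynomials over that field, and no quotient of two distinct $\beta$
in one sum is a root of unity.

Adjoin to $\mathcal R[x]$ the $\beta$, the nonzero coefficients of the
$F_\beta$, and their inverses. We obtain the coordinate ring of an irreducible
affine variety $Y$ over $\Qb$, carrying a family of maps $f_y$ of degree $d$.
The locus where $f_y$ is exceptional is constructible and misses the generic
point. After shrinking $Y$, we may assume that this locus is empty and that
$Y$ is smooth.

Each quotient $\beta/\beta'$ in one sum is either a constant which is not a
root of unity, or a nonconstant function on $Y$. In the second case its
modulus differs from $1$ on a dense open subset of $Y(\C)$. By McMullen and
Sullivan \cite{ms}, the topologically stable parameters of a holomorphic
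family of rational maps also form a dense open set. Choose an algebraic point
$y$ in the intersection of these sets. Evaluation at $y$ gives a homomorphism
$\mathcal R\to\Qb$, which extends to a place $\pi$ of $\C$. Assertion a) holds
by construction.

On each nonzero progression, the values $W_\ell^\pi(x(y))$ form a nonzero
nondegenerate linear recurrence sequence. By the Skolem--Mahler--Lech theorem
\cite{lech}, only finitely many of them vanish. This proves c).

Fix $t>t'\ge0$. By stability, the number of distinct solutions in
$\mathbb P^1$ of $f_{y'}^t=f_{y'}^{t'}$ is constant for $y'$ near $y$. It
therefore equals the generic number, which is the number for $f$. A place maps
the roots of a binary form onto the roots of its reduction, when that
reduction is nonzero. Hence $\pi$ is a bijection between the two solution
sets. Any two preperiodic points satisfy a common equation $f^t=f^{t'}$, which
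proves b).
\end{proof}

To prove Theorem~\ref{t2}\,ii), apply the lemma to the given family. At most
one preperiodic point is sent to $\infty$. The other preperiodic roots of
nonzero members with large index map injectively to preperiodic roots of the
algebraic family $P^\pi_\ell$, so they are finite in number. The remaining
indices contribute finitely many roots.

To prove Theorem~\ref{t2}\,i), take a basis
$B^{(1)},\dots,B^{(r(\delta+1))}$ of the solutions of Eq.~(\ref{rec}) with
initial polynomials of degree at most $\delta$. Sums and products of recurrent
families are recurrent. So are derivatives: if a monic polynomial $\chi$ in
the shift operator annihilates $W$, then $\chi^2$ annihilates $dW/dx$. We may
therefore apply the lemma to the $B^{(i)}$ together with the Wronskians of all
their nonempty subsets.

For $\ell$ beyond the threshold in c), write a nonzero $P_\ell$ as a
combination of linearly independent polynomials among the $B^{(i)}_\ell$.
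Divide by a coefficient of least valuation, so that $\pi$ is finite on all the
coefficients and one of them is $1$. The Wronskian of the chosen polynomials
remains nonzero under $\pi$, so $P_\ell^\pi\ne0$. This polynomial belongs to a
solution of the specialized recurrence with initial polynomials of degree at
most $\delta$. By the algebraic case and b), $P_\ell$ has at most $M+1$
preperiodic roots. For the finitely many remaining indices, the degree of
$P_\ell$ is bounded independently of the initial polynomials. This completes
the proof of Theorem~\ref{t2}.

\end{document}
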